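# THE NEXT-TO-LEADING ORDER SPIN DENSITY MATRIX OF PROMPT PHOTONS FROM THE ANNIHILATION OF A LONGITUDINALLY POLARIZED QUARK-ANTIQUARK PAIR

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The subprocess $q\bar q\to\gamma X$ is calculated at next-to-leading order (NLO) for arbitrary helicities of the quark and antiquark and for arbitrary polarization of the photon. All virtual and real contributions are included. The whole spin density matrix of the photon is obtained in closed form, in terms of rational functions and logarithms. Its trace is the usual NLO cross section, and its other elements are new.

At the partonic threshold and near $90^\circ$, the NLO correction multiplies the circular polarization by $1-0.33\,\alpha_s$. It also produces a linear polarization $3\alpha_s/2\pi$, which is absent at leading order. The linearly polarized cross section contains no fragmentation term and is given for all partonic channels.

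## INTRODUCTION

A prompt photon leaves the hard collision without further strong interaction. Its polarization, like its momentum, therefore carries direct information about the colliding partons. Prompt photons from polarized protons are part of the programme of the SPD experiment at NICA [1].

Alizada and Ahmadov [2] studied the NLO correction to $q\bar q\to g\gamma$ at $\sqrt S=10$ GeV for unpolarized and longitudinally polarized protons. They report a correction of about 15% and a partonic double spin asymmetry equal to its leading order (LO) value. Their analytic formula is built from one-loop diagrams, contains an unspecified finite constant, and is summed over photon polarizations. The $2\to3$ subprocesses were considered separately in [3].

The complete NLO cross section is known for unpolarized [4], longitudinally polarized [5,6] and transversely polarized [7] beams. The unpolarized cross section is also known at the next order [8]. In all these works the photon polarization is summed over.

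Helicity transfer to the photon has long been known at LO [9]. The NLO calculations closest to ours concern other final states: helicity transfer to $\Lambda$ hyperons [10], and the helicity cross sections of a massive vector boson [11]. We know of no NLO calculation of the circular or linear polarization of a real prompt photon in hadron collisions.

In this article we obtain:

1. the complete NLO cross sections of $q\bar q\to\gamma X$ with definite helicities of the quark, the antiquark and the photon, Eqs. (21) and (22);
2. the off-diagonal element of the photon density matrix, Eq. (26);
3. the same off-diagonal element for all other initial states, Section 3.3.

We use the known tree amplitudes [12], one-loop amplitudes [13,14], and one-loop jet and soft functions [15]. Integration of two-body phase space by residues and Stokes' theorem is borrowed from unitarity methods [16].

## II. DIFFERENTIAL CROSS SECTION OF THE SUBPROCESS $q\bar q\to\gamma X$ WITH A POLARIZED PHOTON

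### 2.1 Kinematics and definitions

Consider $q(p_1,h_1)+\bar q(p_2,h_2)\to\gamma(k)+X$ with $N$ colours and $n_f$ massless flavours. Let $s=2p_1p_2$, $t=-2p_1k$ and $u=-2p_2k$. A bar over a variable means $\bar x=1-x$, and a star means complex conjugation. Define

$$a=-\frac ts,\quad b=-\frac us,\quad z=a+b,\quad r=1-z,\quad v=\frac az,\quad w=\frac bz,\quad \chi=\frac r{\bar a\bar b}. \tag{1}$$

The squared mass of $X$ is $rs$, and $\bar a=w+vr$, $\bar b=v+wr$. With a common renormalization and factorization scale $\mu$, we need the logarithms

$$\ell_a=\ln\frac{\bar a}w,\quad \ell_b=\ln\frac{\bar b}v,\quad L=-\ln\bar\chi=\ell_a+\ell_b-2\ln z,\quad \Lambda=\ln\frac{rs}{\mu^2},\quad \Lambda'=\Lambda+2\ln z. \tag{2}$$

We also put $C_F=(N^2-1)/2N$, $\beta_0=(11N-2n_f)/3$ and $\Sigma=\sum_{q'}e_{q'}^2$. Every partonic cross section is written as

$$E\frac{d\hat\sigma}{d^3k}=\frac{2C_F}N\,\frac{\alpha\alpha_s^2}{\pi tu}\,F. \tag{3}$$

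For given $h_1,h_2$, the photon density matrix consists of four real quantities:

- the cross sections $F^\pm_{h_1h_2}$ for photon helicity $\pm$;
- the difference $F^L_{h_1h_2}$ between linear polarizations in and normal to the production plane;
- the same difference for axes turned by $45^\circ$.

By parity, $F^\pm$ and $F^L$ are unchanged when all helicities are reversed. Charge conjugation then gives $F^-_{+-}(a,b)=F^+_{+-}(b,a)$. At LO,

$$F^+_{+-}=\frac{2\pi}{\alpha_s}e_q^2w^2\delta(r),\qquad F^\pm_{++}=0. \tag{4}$$

In a $2\to2$ tree amplitude the three parton helicities fix the photon helicity. The two photon helicities cannot interfere, so there is no linear polarization at LO.

### 2.2 Matrix elements of real emission

Let $p_3,p_4$ be the final partons, with $p_3$ the quark if there is one, and let $y_{ij}=2p_ip_j/s$. Direct the photon along the third axis and take $(1,3)$ as the production plane. Assign to each parton the complex number $\zeta_i=(p_i^1+ip_i^2)/(p_i^0-p_i^3)$. Then $p_ip_j\propto(kp_i)(kp_j)|\zeta_i-\zeta_j|^2$.

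After a real shift and rescaling of $\zeta$, momentum conservation gives

$$\zeta_1=-w,\quad\zeta_2=v,\quad\zeta_3=\bar x\kappa,\quad\zeta_4=-x\kappa,\qquad \kappa=e^{i\phi}\sqrt{\frac{vwr}{x\bar x}}, \tag{5}$$

where $x=kp_3/k(p_3+p_4)$. The phase space of $p_3,p_4$ is uniform in $x\in[0,1]$ and $\phi$. We write $\langle\cdots\rangle=\int dx\,d\phi/2\pi$, so that $E\,d\hat\sigma/d^3k=\langle|M|^2\rangle/(256\pi^4s)$. Introduce

$$A=w+\bar x\kappa,\quad B=v+x\kappa,\quad \tau=\frac{AB}\kappa,\qquad y_{13}=\frac{x|A|^2}w,\quad y_{24}=\frac{\bar x|B|^2}v. \tag{6}$$

Here $A+B=1+\kappa$. The variable $\tau$ is a cross ratio of the four $\zeta_i$. In $2\to2$ kinematics it equals $\sin^2(\theta_{13}/2)$, where $\theta_{13}$ is the centre-of-mass scattering angle.

All five-point tree amplitudes have the Parke–Taylor form or its conjugate [12]. If the four partons, counted as outgoing, have two helicities of each sign, the photon factorizes exactly:

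$$M^+=e\sqrt{\frac{2s}{tu}}\;j\,\mathcal A^+,\qquad M^-=e\sqrt{\frac{2s}{tu}}\;j^*\mathcal A^-,\qquad j=\sum_{\rm out}e_i\zeta_i-\sum_{\rm in}e_i\zeta_i. \tag{7}$$

$\mathcal A^+$ and $\mathcal A^-$ are the four-parton amplitude written with angle brackets only and with square brackets only. The phases are chosen so that $(M^++M^-)/\sqrt2$ describes polarization in the production plane. The only other nonzero amplitudes are those of $q\bar q\to\gamma gg$ with equal gluon helicities, and each exists for one photon helicity only.

Squaring these amplitudes gives four contributions to $F^+_{+-}$. The two-gluon final state gives

$$F_{gg}=\frac{e_q^2}4\left\langle\frac{ab^3+y_{13}^3y_{23}+y_{14}^3y_{24}}{y_{13}y_{23}y_{14}y_{24}}\left[N\,\frac{y_{13}y_{24}+y_{14}y_{23}}r-\frac1N\right]\right\rangle. \tag{8}$$

The four-quark amplitudes give an $s$-channel term, a $t$-channel term and their interference:

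$$F_s=\frac1{2r}\sum_{q'}\left\langle|e_q+e_{q'}\kappa|^2(y_{13}^2+y_{14}^2)\right\rangle,\quad F_t=\frac{e_q^2}2\langle y_{14}^2T\rangle,\quad F_i=\frac{e_q^2}N\langle y_{14}^2T\,{\rm Re}\,\tau\rangle, \tag{9}$$

with $T=|1+\kappa|^2/(y_{13}y_{24})$. For equal initial helicities only the $t$-channel exists. It contributes $\frac12e_q^2\langle T\rangle$ to $F^+_{++}$ and $\frac12e_q^2r^2\langle T\rangle$ to $F^-_{++}$.

### 2.3 Differential cross section for definite photon helicity

**Collinear singularities.** In the rest frame of $p_3+p_4$, the quantities $X_1=y_{13}/\bar a$, $X_2=y_{23}/\bar b$ and $X_\gamma=x$ are the values of $(1-\cos\theta)/2$ between $p_3$ and $p_1,p_2,k$. The corresponding quantities for $p_4$ are $\bar X_i$. For $r>0$ the only singularities are collinear, at $X_i=0$ or $1$.

In $4-2\epsilon$ dimensions the measure contains $(\mu^2/rsX_i)^\epsilon$, so a term $1/X_i$ integrates to $-1/\epsilon+\Lambda$. The $\overline{\rm MS}$ counterterm removes the pole. For photon emission by a final quark the counterterm has an extra factor $z^{2\epsilon}$, which changes $\Lambda$ into $\Lambda'$.

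We may therefore integrate in four dimensions with the cuts $X_i,\bar X_i>e^{-\Lambda_i}$, dropping powers of the cuts. Here $\Lambda_1=\Lambda_2=\Lambda$ and $\Lambda_\gamma=\Lambda'$. We must then add the product of the pole with the $O(\epsilon)$ part of the splitting function $P-\epsilon\hat P$. In the standard polarized $\overline{\rm MS}$ scheme, which conserves quark helicity [17],

$$\begin{gathered}P_{qq}=C_F\frac{1+\xi^2}{1-\xi},\qquad P_+=\frac1\xi,\qquad P_-=\frac{(1-\xi)^2}\xi,\\ \hat P_{qq}=C_F(1-\xi),\qquad \hat P_+=\frac{3\xi-2}2,\qquad\hat P_-=\frac{2-\xi}2.\end{gathered} \tag{10}$$

$P_\pm$ describe a gluon or photon whose helicity is equal or opposite to that of the parent quark, with the colour or charge factor removed.

**Angular integrals.** The values of $(1-\cos\theta)/2$ between the three fixed directions are

$$c_{12}=\chi,\qquad c_{1\gamma}=vr/\bar a,\qquad c_{2\gamma}=wr/\bar b.$$

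Replacing one $X$ by $\bar X$ replaces $c$ by $\bar c$. Averaging over the azimuth about direction $i$ gives

$$X_j\to c+(1-2c)X_i,\qquad X_j^2\to[c+(1-2c)X_i]^2+2c\bar cX_i\bar X_i,\qquad \frac1{X_j}\to\frac1{|X_i-c|}.$$

Hence $\langle1/X_i\rangle=\Lambda_i$ and

$$\left\langle\frac{X_j}{X_i}\right\rangle=c\Lambda_i+1-2c,\quad\left\langle\frac{X_j^2}{X_i}\right\rangle=c^2\Lambda_i+\frac12+c-3c^2,\quad\left\langle\frac1{X_iX_j}\right\rangle=\frac{\Lambda_i+\Lambda_j+2\ln c}c. \tag{11}$$

By the symmetry $3\leftrightarrow4$, Eq. (8) becomes

$$F_{gg}=\frac{e_q^2N}{2r}\left\langle\frac{b^2\bar\chi}{\bar X_1X_2}+\frac{\bar a^2X_1^3}{\bar X_1}+\frac{\bar a^2X_1^2X_2}{\bar X_2}\right\rangle-\frac{e_q^2\chi}{4Nr}\left\langle\frac{b^2\bar\chi}{X_1\bar X_1X_2\bar X_2}+\frac{2\bar a^2X_1^2}{\bar X_1\bar X_2}\right\rangle .$$

The same symmetry removes the term linear in $e_{q'}$ from $F_s$. Applying (11), we obtain

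$$\begin{aligned}F_{gg}=\frac{e_q^2}r\Big\{&C_F\left[2b^2+\bar a^2(1+\bar\chi^2)\right]\Lambda-N\Big[b^2L+\frac{\bar a^2}2\Big(\frac53-\bar\chi+3\bar\chi^2\Big)\Big]\\&-\frac1N\Big[(\bar a^2+b^2\bar\chi)\ln\chi-b^2\chi L+\frac{\bar a^2}2\chi(1-2\chi)\Big]\Big\},\end{aligned} \tag{12}$$

$$F_s=\frac{n_fe_q^2\bar a^2}{3r}+vw\,\Sigma\left[(w^2+r^2v^2)(\Lambda'-3)+2\bar a^2\right]. \tag{13}$$

For the remaining terms, Eqs. (5) and (6) give

$$y_{13}-y_{24}=z(x-v),\qquad x\bar x|1+\kappa|^2=y_{13}-(x-v)(x-vr).$$

These identities separate the two denominators of $T$, and (11) then applies:

$$\begin{gathered}T=\frac1{zx\bar x}\left[\frac{x-vr}{y_{13}}+\frac{\bar x-wr}{y_{24}}\right],\\ \langle T\rangle=\frac vw(\Lambda+\Lambda'-2\ell_a)+\frac wv(\Lambda+\Lambda'-2\ell_b)-\frac4z\ln r.\end{gathered} \tag{14}$$

Next use $y_{14}=\bar a-y_{13}=1-zx-y_{24}$ and

$$2r\,{\rm Re}\,\tau=(1+r)y_{13}-z(\bar ax-vr)=(1+r)y_{24}-z(\bar b\bar x-wr).$$

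The integrands of $F_t$ and $F_i$ become

$$\begin{gathered}z\,y_{14}^2T=U_1+U_2,\\ 2r\,y_{14}^2T\,{\rm Re}\,\tau=\frac{(1+r)y_{14}^2}{x\bar x}-(\bar ax-vr)U_1-(\bar b\bar x-wr)U_2,\end{gathered} \tag{15}$$

where

$$U_1=\left(\frac{\bar a^2}{y_{13}}-2\bar a+y_{13}\right)\left(\frac{1-vr}{\bar x}-\frac{vr}x\right),$$

$$U_2=\frac1{y_{24}}\left[\frac{1-wr}x-\frac{wr^3}{\bar x}+z^2(x+wr)-2z\right]+(y_{24}-2+2zx)\left(\frac{1-wr}x-\frac{wr}{\bar x}\right).$$

The first line of (15) is integrated term by term with (11). In the second line, the $\phi$ average makes the replacements

$$y_{13}\to wx+vr\bar x,\qquad y_{24}\to v\bar x+wrx,$$

$$\frac{\bar ax-vr}{y_{13}}\to{\rm sgn}(\bar ax-vr),\qquad\frac{\bar b\bar x-wr}{y_{24}}\to{\rm sgn}(\bar b\bar x-wr).$$

Only integrals of $1/x$, $1/\bar x$ and polynomials remain. The results are

$$\begin{aligned}F_t=\frac{e_q^2}2\Big\{&\Big(\frac{\bar a^2v}w+\frac{r^2w}{\bar b^2v}\Big)\Lambda+\Big(\frac{w^3}v+\frac{r^2v^3}w\Big)\Lambda'-\frac{2\bar a^2v}w\ell_a-2\Big(\frac1v+r\Big)\ell_b\\&-\frac{2(\bar a^2+r^2)}z\ln r-2w(\bar a+r)\ln\frac vw+1+\frac{z(wr-v)}{\bar b^2}\Big\},\end{aligned} \tag{16}$$

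$$\begin{aligned}F_i=\frac{e_q^2}N\Big\{&(w^3+r^2v^3)\Lambda'+\frac{\bar a^2\ell_a+(1-wr+wr^3)\ell_b}r-v\bar a^2\ln\frac{vr}w-wr^2\ln\frac{wr}v\\&-w(1+w)-r\Big(\frac32-3w+w^2\Big)-\frac b{\bar b}-\frac{rb^2}{2\bar b^2}\Big\}.\end{aligned} \tag{17}$$

**Finite collinear terms.** In the sum of (12), (13), (16) and (17), the coefficients of $\Lambda$ and $\Lambda'$ are

$$\begin{aligned}K&=e_q^2\left[\bar aP_{qq}\!\left(\frac b{\bar a}\right)+\frac{b^2}{\bar b}P_{qq}\!\left(\frac a{\bar b}\right)+\frac{a\bar a}2P_+\!\left(\frac b{\bar a}\right)+\frac b{2\bar b}P_-\!\left(\frac a{\bar b}\right)\right],\\K'&=zw^3\left(v\Sigma+\frac{e_q^2}{2v}+\frac{e_q^2}N\right)P_+(z)+zv^3\left(w\Sigma+\frac{e_q^2}{2w}+\frac{e_q^2}N\right)P_-(z).\end{aligned} \tag{18}$$

For $F^\pm_{++}$ they are

$$\begin{gathered}K_+=e_q^2\frac a{2\bar a}P_+\!\left(\frac b{\bar a}\right)+(a\leftrightarrow b),\qquad K_-=e_q^2\frac{a\bar a}2P_-\!\left(\frac b{\bar a}\right)+(a\leftrightarrow b),\\ K'_\pm=\frac{e_q^2z}2\left(\frac vw+\frac wv\right)P_\pm(z).\end{gathered} \tag{19}$$

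The finite terms to be added are these same expressions with every $P$ replaced by $\hat P$. We mark them with a hat.

**The $\delta(r)$ term.** The terms singular at $r=0$ factorize into a hard function, a gluon jet function and a soft function [15]. Only the hard function depends on helicities. In units of $\alpha_s/4\pi$, the one-loop jet and soft functions for $r>0$ are

$$\frac{4N\Lambda-\beta_0}r,\qquad-\frac4{Nr}\left(\Lambda+\ln\frac r{vw}\right).$$

With $l=\ln(s/\mu^2)$, their integrals over $0\le r\le1$, including the point $r=0$, are

$$2Nl^2-\beta_0l+N\Big(\frac{67}9-\pi^2\Big)-\frac{10}9n_f,\qquad-\frac1N\Big[(l-\ln vw)^2-\frac{\pi^2}6\Big].$$

Adding the hard function (A2) for the helicities in (4) gives

$$\begin{aligned}V(v,w)={}&(6C_F-\beta_0-4C_F\ln vw)\,l+N\Big(\frac{\pi^2}3+\frac49+3\ln v-2\ln v\ln w\Big)-\frac{10}9n_f\\&-\frac1N\Big[\pi^2-7+\ln^2(vw)+\ln^2w+\frac{\ln^2v}{w^2}+\Big(3+\frac{2v}w\Big)\ln v\Big].\end{aligned} \tag{20}$$

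**Result.** Through NLO, the diagonal elements of the density matrix are

$$\boxed{F^+_{+-}=e_q^2w^2\left[\frac{2\pi}{\alpha_s}+\frac{V(v,w)}2\right]\delta(r)+\left[F_{gg}+F_s+F_t+F_i\right]_++\hat K+\hat K',} \tag{21}$$

$$\boxed{F^+_{++}=\frac{e_q^2}2\langle T\rangle+\hat K_++\hat K'_+,\qquad F^-_{++}=\frac{e_q^2r^2}2\langle T\rangle+\hat K_-+\hat K'_-.} \tag{22}$$

The symbol $[\ ]_+$ means that the terms $1/r$ and $\ln r/r$ of the expansion at fixed $v$ are plus distributions on $0\le r\le1$.

### 2.4 Differential cross section for a linearly polarized photon

$F^L$ is given by $2\,{\rm Re}\,M^+M^{-*}$, and the $45^\circ$ difference by the imaginary part.

The Born interference vanishes for every set of parton helicities. In the subtraction method [18], the virtual poles, soft terms and collinear counterterms are all proportional to it, so they vanish too. The only singular terms left are azimuthal correlations, which average to zero about each collinear direction. The real and virtual parts are therefore separately finite. The real part can be integrated in four dimensions, with small circles around the collinear points removed.

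**Real part.** The colour-summed product $\mathcal A^+\mathcal A^{-*}$ is a rational function of angle brackets only, of weight zero in each spinor. It is therefore a rational function of the cross ratio $\tau$. In $2\to2$ kinematics it equals the squared Born amplitude, and this fixes it for all complex $\tau$. Write that squared amplitude as $(2C_F/N)g_s^4f(\tau)$. Then (7) gives

$$F^L_{\rm real}={\rm Re}\,\langle j^2f(\tau)\rangle. \tag{23}$$

The standard Born functions, including the symmetry factor for gluons, are as follows.

| $h_1h_2$ | final partons | $j$ | $f(\tau)$ |
|---|---|---|---|
| $+-$ | $gg$ | $e_q$ | $(\tau^2+\bar\tau^2)\,[C_F/(\tau\bar\tau)-N]$ |
| $+-$ | $q'\bar q'$ | $e_q+e_{q'}\kappa$ | $\tau^2+\bar\tau^2+\delta_{qq'}\bar\tau^2\,[1/\tau^2+2/(N\tau)]$ |
| $++$ | $q\bar q$ | $e_q(1+\kappa)$ | $1/\tau^2$ |

The reflection $\phi\to-\phi$ conjugates the integrand, so the average is real. Three kinds of terms occur.

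*Laurent polynomials in $\kappa$.* The $\phi$ average selects the $\kappa^0$ term. Using $\tau=vw/\kappa+wx+v\bar x+x\bar x\kappa$, we find

$$\langle\kappa^n(\tau^2+\bar\tau^2)\rangle=\tfrac23,\ 0,\ 2v^2w^2\quad(n=0,1,2),\qquad\langle(1+\kappa)^2\tau\rangle=\tfrac12+2vw .$$

*Simple poles.* For any polynomial $Q(A,B)$,

$$\left\langle\frac Q\tau\right\rangle=\int_a^v\frac{Q(0,B)\,dB}{B(1-B)}+\int_b^w\frac{Q(A,0)\,dA}{A(1-A)}. \tag{24}$$

To prove this, write the $\phi$ average as $\frac1{2\pi i}\oint d\kappa\,Q/(AB)$. The pole $A=0$ has residue $Q(0,B)/(\bar xB)$, where $B=1-w/\bar x$. By (5), it lies inside the contour exactly when $B>a$. Since $dx/\bar x=-dB/(1-B)$, it gives the first integral. The pole $B=0$ gives the second in the same way.

In particular,

$$\langle1/\tau\rangle=L,\qquad\langle\kappa/\tau\rangle=2\ln z,\qquad\langle(1+\kappa)^2/\tau\rangle=L+2\ln z-r.$$

Poles in $\bar\tau$ reduce to (24) by the exchange $3\leftrightarrow4$, which maps $(A,B,\tau)$ to $(\bar B,\bar A,\bar\tau)$.

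*Double poles.* Taking $\zeta=\zeta_3$ as the integration variable, we have

$$\left\langle\frac{\kappa^2}{A^2}\right\rangle=\frac{vwr}\pi\int\frac{d^2\zeta}{\zeta^{*2}(\zeta+w)^2}=0. \tag{25}$$

Indeed, the integrand is the $\zeta^*$ derivative of $-1/[\zeta^*(\zeta+w)^2]$. The contour integrals of this function over small circles around $0$ and $-w$, and over a large circle, all tend to zero. Likewise $\langle\kappa^2/B^2\rangle=0$. Hence $\langle(1+\kappa)^2/\tau^2\rangle=2\langle\kappa/\tau\rangle=4\ln z$.

**Virtual part.** At one loop the photon helicity forbidden at LO becomes allowed. Its amplitude is the allowed tree amplitude times the real factor $R$ of Eq. (A4). Each Born helicity cross section, multiplied by $2R$, therefore contributes to $F^L$. For the term (4), $R=\frac{\alpha_s}{4\pi}[C_F+(N-C_F)v/w]$. For the other photon helicity, $v\leftrightarrow w$.

**Result.** The $45^\circ$ difference vanishes at this order, and

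$$\boxed{\begin{aligned}F^L_{+-}={}&e_q^2\left[C_F(v^2+w^2)+2(N-C_F)vw\right]\delta(r)+2v^2w^2\Sigma\\&+e_q^2\Big[2C_F(L-1)-\frac23(N-n_f)+1+2r-2L+\frac2N\Big(L+2\ln z-r-\frac32+2vw\Big)\Big],\\F^L_{++}={}&4e_q^2\ln z.\end{aligned}} \tag{26}$$

These expressions depend on neither the factorization scale nor the scheme.

### 2.5 Differential cross section at the hadron level

In a proton with longitudinal polarization $\lambda$, the parton densities of definite helicity are $G^\pm=(G\pm\lambda\Delta G)/2$. Each element of the density matrix is

$$E\frac{d\sigma}{d^3k}=\sum_{\rm partons}\sum_{h_1h_2}\int dx_1dx_2\,G^{h_1}(x_1)G^{h_2}(x_2)\,E\frac{d\hat\sigma_{h_1h_2}}{d^3k}.$$

For a photon with transverse momentum $p_T$ and rapidity $y$,

$$s=x_1x_2S,\qquad a=\frac{p_Te^{-y}}{x_2\sqrt S},\qquad b=\frac{p_Te^{y}}{x_1\sqrt S}.$$

As usual, fragmentation must be added to the diagonal elements. It compensates the $\mu$ dependence of $\Lambda'$.

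There is no fragmentation term in $F^L$ at this order. A fragmenting quark cannot supply two units of helicity flip, and a gluon from a $2\to2$ tree process has no linear polarization.

## III. RESULTS AND THEIR DISCUSSION

### 3.1 Checks of the calculation

1. The weights of the splitting functions in (18) and (19) came from the angular integrals. They equal the helicity-dependent Born cross sections of the reduced processes $q\bar q\to\gamma g$, $qg\to\gamma q$ and $q\bar q\to q'\bar q'$, as factorization requires.

2. As $r\to0$,
$$F_{gg}+F_s\to\frac{e_q^2w^2}r\left[4C_F\Lambda-\frac{\beta_0}2-\frac2N\ln\frac r{vw}\right].$$
This is the sum of the jet and soft terms. All $1/r$ terms cancel in $F_i$.

3. For a soft photon, $r\to1$, each of (12), (13), (16) and (17) becomes symmetric in $v\leftrightarrow w$, and $F^+_{++}-F^-_{++}\to0$. The circular polarization thus disappears, as the soft photon theorem requires.

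4. Averaged over photon helicities with the Born weights, (A2) reproduces the unpolarized hard function of [15].

The sums of (21) and (22) over photon helicity are the quantities already calculated in [4–6]. We do not claim them as new, and we have not compared them term by term with the expressions published there.

### 3.2 Double spin asymmetry and polarization of the photon

The partonic double spin asymmetry is

$$\hat A_{LL}=-1+\frac{2\hat\sigma_{++}}{\hat\sigma_{++}+\hat\sigma_{+-}}.$$

The LO value found in [2] is preserved by all loop diagrams and by two-gluon emission. At NLO it is changed only by (22), which is integrable at $r=0$.

When $2p_T/\sqrt S$ is large, the steep fall of the parton densities favours small $r$. This is the situation for hard photons at $\sqrt S=10$ GeV. Let us keep only the terms singular at $r=0$. The plus distributions are then common to both photon helicities and cancel in the degrees of polarization.

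For $h_1h_2=+-$, the degree of circular polarization is

$$\mathcal P_c=\frac{w^2-v^2}{v^2+w^2}+\frac{\alpha_s}{2\pi}\,\frac{v^2w^2}{(v^2+w^2)^2}\left[V(v,w)-V(w,v)\right]. \tag{27}$$

The partonic scattering angle is given by $\cos\theta=w-v$. Near $90^\circ$,

$$\mathcal P_c\simeq2\cos\theta\left[1-\frac{\alpha_s}{16\pi}\left(6N-\frac{10-20\ln2+16\ln^22}N\right)\right].$$

For $N=3$ the bracket equals $1-0.33\,\alpha_s$. At $\alpha_s=0.3$ the helicity transfer is reduced by 10%.

The degree of linear polarization is

$$\mathcal P_l=\frac{\alpha_s}{2\pi}\left[C_F+(N-C_F)\frac{\sin^2\theta}{1+\cos^2\theta}\right]. \tag{28}$$

It lies in the production plane at all angles and is present for unpolarized beams. At $\alpha_s=0.3$ it grows from about 6% at small angles to 14% at $90^\circ$.

### 3.3 Linear polarization in the other subprocesses

Equations (23)–(25) hold for any initial state. The required Born functions are listed below. In the first row, $e_1,e_2$ are the charges of incoming quarks or antiquarks of different flavours.

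| channel | $j$ | $f_{++}$ | $f_{+-}$ |
|---|---|---|---|
| $qq'$ | $e_1A-e_2B$ | $1/\tau^2$ | $\bar\tau^2/\tau^2$ |
| $qg$ | $e_qA$ | $N/(C_F\tau^2)+1/\bar\tau$ | $\bar\tau^2f_{++}$ |
| $gg$ | $e_{q'}\kappa$ | $0$ | $(\tau^2+\bar\tau^2)[C_F/(\tau\bar\tau)-N]/(2C_F^2)$ |

For identical quarks one adds $-1/(N\tau\bar\tau)$ to $f_{++}$. The virtual term for $qg$ follows from (A4), with $(s_{23},s_{24})=(s,t)$ for equal helicities and $(t,s)$ for opposite ones. The corresponding Born terms are $\pi e_q^2w\,\delta(r)/(\alpha_sC_F)$ and $v^2$ times this.

Put $k_a=\langle B^2/\tau\rangle=\ell_a-vr$ and $k_b=\langle A^2/\tau\rangle=\ell_b-wr$. Then

$$\begin{aligned}qq':\quad F^L_{++}&=-4e_1e_2\ln z,\\F^L_{+-}&=(e_1w-e_2v)^2-2e_1^2k_b-2e_2^2k_a-4e_1e_2\ln z;\\qg:\quad F^L_{++}&=e_q^2\Big\{\frac w2\Big[1-\Big(\frac N{C_F}-1\Big)v\Big]\delta(r)+\ell_b-2\ln z-vr\Big\},\\F^L_{+-}&=e_q^2\Big\{\frac{vw}2\Big[1+v-\frac N{C_F}\Big]\delta(r)+\frac N{C_F}(w^2-2k_b)+\frac{w^2(w-v)}2\Big\};\\gg:\quad F^L_{++}&=0,\qquad F^L_{+-}=-\frac\Sigma{C_F}\Big[2\ln z+r+\frac N{C_F}v^2w^2\Big].\end{aligned} \tag{29}$$

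For identical quarks, set $e_1=e_2=e_q$ and add $-2e_q^2(k_a+k_b)/N$ to $F^L_{++}$. Equations (26) and (29) together give the complete linearly polarized cross section of order $\alpha\alpha_s^2$ in proton-proton collisions.

For $N=3$ the helicity-averaged Compton $\delta(r)$ term is proportional to $(1-2v)(2-v)$, which vanishes at $90^\circ$. With unpolarized beams, the threshold contribution to the linear polarization at this angle therefore comes entirely from annihilation.

## CONCLUSIONS

Equations (21), (22) and (26) give the complete NLO spin density matrix of the direct photon in $q\bar q\to\gamma X$, for any longitudinal polarization of the initial partons. They extend the NLO description of this subprocess from the polarization-summed cross section to an arbitrary polarization state of the photon.

Near the partonic threshold at $90^\circ$, and for $\alpha_s=0.3$, the NLO terms reduce the circular polarization by about 10% and produce a linear polarization of about 14%. These are partonic values; no numerical convolution with parton densities has been made here.

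The linearly polarized cross section has been obtained for all channels. A full NLO prediction of the circular polarization in proton-proton collisions would also need the diagonal elements of the other channels and the polarized fragmentation contribution.

## APPENDIX. THE ONE-LOOP MATRIX ELEMENTS OF THE SUBPROCESS $q\bar q\to g\gamma$

**Helicities allowed at LO.** For the configuration (4), the known unrenormalized one-loop amplitude [13] in the 't Hooft–Veltman scheme is the tree amplitude times

$$\frac{\alpha_s}{4\pi}\Big(1-\frac{\pi^2\epsilon^2}{12}\Big)\Big(NI_1-\frac{I_2}{2N}\Big).$$

With $s\to s+i0$,

$$\begin{aligned}I_1={}&-\frac1{\epsilon^2}\Big[\Big(\frac{\mu^2}{-t}\Big)^\epsilon+\Big(\frac{\mu^2}{-u}\Big)^\epsilon\Big]-\frac3{2\epsilon}\Big(\frac{\mu^2}{-t}\Big)^\epsilon+\frac12\Big(\ln^2\frac tu+\pi^2\Big)-\frac72,\\I_2={}&-\Big(\frac2{\epsilon^2}+\frac3\epsilon\Big)\Big(\frac{\mu^2}{-s}\Big)^\epsilon+\frac{s^2}{u^2}\Big(\ln^2\frac ts+\pi^2\Big)+\ln^2\frac us+\pi^2+\Big(3+\frac{2t}u\Big)\ln\frac ts-7.\end{aligned} \tag{A1}$$

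The hard function is twice the real finite part. In units of $\alpha_s/4\pi$,

$$\begin{aligned}H={}&-(2C_F+N)l^2+(6C_F-2N\ln vw)\,l+N\Big(\frac{4\pi^2}3-7+3\ln v-2\ln v\ln w\Big)\\&-\frac1N\Big[\frac{7\pi^2}6-7+\ln^2w+\frac{\ln^2v}{w^2}+\Big(3+\frac{2v}w\Big)\ln v\Big].\end{aligned} \tag{A2}$$

**Helicities forbidden at LO.** This amplitude is also known [13,14]. We rederive it because its sign relative to the tree amplitude fixes the direction of the polarization.

Take all momenta outgoing: fermions $1^-,2^+$, gluon $3^+$ and photon $4^+$, with $s_{ij}=\langle ij\rangle[ji]$. Choose $p_1$ as the reference momentum of both polarization vectors. Then

$$\langle1|\hat\varepsilon_i=0,\qquad\langle1|\hat p_i\hat\varepsilon_i=0,\qquad\varepsilon_ip_1=0.$$

The tree, self-energy and vertex diagrams therefore vanish. The closed quark loop vanishes by Furry's theorem, and three box diagrams remain.

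The box with both bosons on the quark line and the photon next to leg 1 has the integrand

$$-\frac{4(1-\epsilon)}{\langle13\rangle\langle14\rangle}\,\frac{\langle1|\ell|4]\,\langle1|\ell+p_4|3]\,\langle1|\ell|2]}{\ell^2(\ell+p_1)^2(\ell+p_1+p_4)^2(\ell-p_2)^2}$$

and weight $C_F-N/2$. The second box follows by $3\leftrightarrow4$. The box with a three-gluon vertex has the integrand

$$-\frac{4(1-\epsilon)}{\langle13\rangle\langle14\rangle}\,\frac{\langle1|\ell|3]\,\langle1|\ell|4]\,\langle1|\ell-p_3|2]}{\ell^2(\ell+p_1)^2(\ell+p_1+p_4)^2(\ell-p_3)^2}$$

and weight $-N/2$. The common measure is $-ig_s^2\,d^4\ell/(2\pi)^4$.

The vectors $\langle1|\gamma^\mu|i]$ are null and mutually orthogonal, so only the Feynman-parameter shift of $\ell$ survives in the numerators. Both integrals reduce to

$$\int d^4\alpha\,\delta\Big(1-\sum\alpha_i\Big)\frac{(\alpha_0+\alpha_1)\alpha_2\alpha_3}{(\alpha_0\alpha_2s_{14}+\alpha_1\alpha_3s')^2}=\frac1{2s_{14}s'},$$

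with $s'=s_{12}$ and $s'=s_{13}$ respectively. The sum of the three boxes is

$$M_1^+=\frac{\alpha_s}{4\pi}\left\{\Big(C_F-\frac N2\Big)\frac{2\langle12\rangle^2}{s_{12}}\left[\frac{[23][24]^2}{\langle13\rangle s_{14}}+(3\leftrightarrow4)\right]-N\,\frac{\langle13\rangle[34]^2[32]}{s_{13}s_{14}}\right\}. \tag{A3}$$

In the same normalization, the tree amplitude with the opposite photon helicity is $M_0^-=2\langle14\rangle^2/(\langle13\rangle\langle23\rangle)$. Thus $|M_0^-|^2\propto|s_{23}/s_{24}|$.

To pass to the phase convention of (7), divide by the eikonal factors

$$J^+=\frac{\langle12\rangle}{\langle14\rangle\langle42\rangle},\qquad J^-=-\frac{[12]}{[14][42]}.$$

Momentum conservation then gives

$$R=\frac{M_1^+/J^+}{M_0^-/J^-}=\frac{\alpha_s}{4\pi}\left[\Big(C_F-\frac N2\Big)\Big(1-\frac{s_{24}}{s_{23}}\Big)-\frac N2\frac{s_{12}}{s_{23}}\right]=\frac{\alpha_s}{4\pi}\left[C_F+(N-C_F)\frac{s_{24}}{s_{23}}\right]. \tag{A4}$$

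The other helicity configurations follow from parity and charge conjugation. Since $R$ is rational, (A4) also holds in the crossed channels.
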